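\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimB}{\overline{\dim}_B}
\numberwithin{equation}{section}

\title[Sharp bounds for intersections of $3$-adic Cantor sets]{Intersections of multiplicative translates of \\ $3$-adic Cantor sets: sharp dimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_3$ be the set of $3$-adic integers having no digit $2$. For each $k\ge 1$, this paper determines the largest Hausdorff dimension of an intersection $\frac{1}{M_1}\Sigma_3\cap\cdots\cap\frac{1}{M_k}\Sigma_3$, where the $M_i$ are distinct integers prime to $3$. The maximum is $\log_3\beta_k$, where $\beta_k>\sqrt2$ is the root of $\beta^{2k-1}-2\beta^{2k-3}-1=0$. As a consequence the generalized exceptional set of Abram and Lagarias has Hausdorff dimension exactly $\frac12\log_3 2$, which solves their Generalized Exceptional Set Problem. We also find the Hausdorff measure of this set for every gauge function. The upper bounds come from an entropy inequality on the $3$-adic tree of the multipliers.
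\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper solves the following extremal problem. Write $\Sigma_3\subset\ZZ_3$ for the {\em $3$-adic Cantor set}, whose members have all their digits in $\{0,1\}$. Given distinct $3$-adic units $M_1,\ldots,M_k$, put
\begin{equation}\label{eq11}
\sC(M_1,\ldots,M_k):=\bigcap_{i=1}^k\frac{1}{M_i}\Sigma_3 .
\end{equation}
How large can the Hausdorff dimension of this set be, for a given $k$?

Abram and Lagarias \cite{AL14} showed that for integer multipliers the set \eqref{eq11} is described by a finite automaton, from which its dimension can be computed. The automata vary erratically with the $M_i$, so they do not readily give bounds valid for all multipliers. The maximum was known for $k=1$, trivially, and for $k=2$, by work of Abram, Bolshakov and Lagarias \cite{ABL17}. We find it for all $k$. Our argument does not use the automata. It uses only the pattern of congruences among the $M_i$ modulo powers of $3$.

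\subsection{Motivation: Erd\H{o}s problem}\label{sec11}

According to a conjecture of Erd\H{o}s \cite{Erd79}, the only powers of $2$ with no ternary digit $2$ are $1$, $4$ and $256$. See Yu \cite{Yu26} for recent progress on counting such powers. Lagarias \cite{Lag09} attached to this problem the {\em exceptional set}
\[
\sE(\ZZ_3):=\{\lambda\in\ZZ_3:\ 2^n\lambda\in\Sigma_3\text{ for infinitely many }n\ge0\},
\]
and conjectured that it has Hausdorff dimension zero. It is contained in each of the sets
\[
\sE^{(k)}(\ZZ_3):=\bigcup_{0\le m_1<\cdots<m_k}\sC(2^{m_1},\ldots,2^{m_k}),
\]
so its dimension is at most $\Gamma:=\lim_{k\to\infty}\dim_H(\sE^{(k)}(\ZZ_3))$. This is how the sets \eqref{eq11} first arose.

\subsection{Generalized exceptional set problem}\label{sec12}

Abram and Lagarias enlarged the exceptional set by admitting all multipliers prime to $3$.

\begin{defn}
For $\lambda\in\Sigma_3$, count the positive integers $M\not\equiv0\pmod 3$ with $M\lambda\in\Sigma_3$. The set $\sE_\star^{(k)}(\ZZ_3)$ consists of the $\lambda\in\Sigma_3$ with at least $k$ such integers, $M=1$ included. The {\em generalized exceptional set} $\sE_\star(\ZZ_3)$ consists of those with infinitely many. The {\em generalized nesting constant} is
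\[
\Gamma_\star:=\lim_{k\to\infty}\dim_H(\sE_\star^{(k)}(\ZZ_3)).
\]
\end{defn}

Their {\em Generalized Exceptional Set Problem} \cite[Problem 1.5]{AL14} asks for upper and lower bounds on $\dim_H(\sE_\star(\ZZ_3))$. The best earlier bounds known to us are
\begin{equation}\label{eq12}
0.31546\approx\tfrac12\log_32\ \le\ \dim_H(\sE_\star(\ZZ_3))\ \le\ \Gamma_\star\ \le\ \log_3\Big(\frac{1+\sqrt5}{2}\Big)\approx0.43802 .
\end{equation}
The lower bound is \cite[Theorem 1.9]{AL14}, where it is credited to Bolshakov. The upper bound is \cite[Corollary 2.7]{ABL17}, and improves the bound $\frac12$ of \cite[Theorem 1.6]{Lag09}. Both upper bounds use only two multipliers, and for two multipliers the bound of \cite{ABL17} is attained. Any improvement must therefore use the interaction of several multipliers.

\subsection{Hausdorff dimension results: finite intersections}\label{sec13}

For $k\ge1$ let $\beta_k$ be the unique real number greater than $\sqrt2$ with
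\begin{equation}\label{eq13}
\beta_k^{\,2k-3}\,(\beta_k^2-2)=1 .
\end{equation}
The $\beta_k$ decrease to $\sqrt2$, and $\beta_k-\sqrt2\sim2^{-k}$. As in \cite{AL14}, put $N_c:=3^c+1$.

\begin{thm}\label{th1} {\rm (Maximal dimension of $k$ translates)}

(1) For any $k\ge1$ distinct $3$-adic units $M_1,\ldots,M_k$,
\[
\dim_H(\sC(M_1,\ldots,M_k))\le\dimB(\sC(M_1,\ldots,M_k))\le\log_3\beta_k .
\]

(2) For every $k\ge1$ the bound is attained:
\[
\dim_H(\sC(1,N_1,N_3,\ldots,N_{2k-3}))=\log_3\beta_k .
\]
\end{thm}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Extremal multipliers & $\beta_k$ & Hausdorff dim\\
\hline
$1$ & $1$ & $2.00000$ & $0.63093$\\
$2$ & $1,4$ & $1.61803$ & $0.43802$\\
$3$ & $1,4,28$ & $1.51288$ & $0.37685$\\
$4$ & $1,4,28,244$ & $1.46557$ & $0.34793$\\
$5$ & $1,4,28,244,2188$ & $1.44132$ & $0.33274$\\
$6$ & $1,4,28,244,2188,19684$ & $1.42842$ & $0.32456$\\
\hline
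\end{tabular}\par\medskip
{\rm TABLE 1.1.} Maximal dimensions (to five decimal places)
\end{center}
\medskip

Part (1) is proved in Section \ref{sec4} and part (2) in Section \ref{sec5}.

The proof of (1) has two sources. The first is the fact that a digit of $x$ constrains the digit of $Mx$ lying $v(M-1)$ places later, where $v$ is the $3$-adic valuation. This fact underlies the two-multiplier bounds of \cite{Lag09} and \cite{ABL17}.

The second is the entropy method for counting independent sets, due to Kahn \cite{Kah01}. When all multipliers other than $1$ have the form $N_c$, the points of \eqref{eq11} are the independent sets of a distance graph on the nonnegative integers. For these special multipliers the theorem of Kahn and Zhao \cite{Zha10} on regular graphs gives the bound $\frac12\log_32+O(1/k)$. We do not use that theorem. The new ingredient here is an inequality which holds for arbitrary multipliers and is exact for each $k$, Proposition \ref{pr31}.

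\subsection{Hausdorff dimension results: exceptional sets}\label{sec14}

Theorem \ref{th1} closes the gap in \eqref{eq12}.

\begin{thm}\label{th2} {\rm (Dimension of the generalized exceptional set)}

(1) For every $k\ge1$ one has $\dim_H(\sE_\star^{(k)}(\ZZ_3))=\log_3\beta_k$.

(2) One has
\[
\dim_H(\sE_\star(\ZZ_3))=\Gamma_\star=\tfrac12\log_32 .
\]
The packing dimension of $\sE_\star(\ZZ_3)$ has the same value.
\end{thm}

The lower bound in \eqref{eq12} comes from a subset of $\sE_\star(\ZZ_3)$ with finite Hausdorff measure in dimension $\frac12\log_32$. The whole set is much larger than this subset. By a {\em gauge function} we mean a nondecreasing $f:(0,\infty)\to(0,\infty)$ with $f(\rho)\to0$ as $\rho\to0$, and $\sH^f$ denotes its Hausdorff measure.

\begin{thm}\label{th3} {\rm (Zero-infinity law)}
Let $f$ be a gauge function, and put
\[
\alpha(f):=\limsup_{\rho\to0}\frac{\log f(\rho)}{\log\rho}.
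\]

(1) If $\alpha(f)>\frac12\log_32$, then $\sH^f(\sE_\star(\ZZ_3))=0$.

(2) If $\alpha(f)\le\frac12\log_32$, then $\sH^f(\sE_\star(\ZZ_3))=\infty$, and $\sE_\star(\ZZ_3)$ is not $\sigma$-finite for $\sH^f$.
\end{thm}

Theorems \ref{th2} and \ref{th3} are proved in Section \ref{sec6}. Applied to powers of $2$, Theorem \ref{th1} gives the following by countable stability of Hausdorff dimension.

\begin{cor}\label{cor15}
One has $\dim_H(\sE^{(k)}(\ZZ_3))\le\log_3\beta_k$ for all $k\ge1$. Hence $\dim_H(\sE(\ZZ_3))\le\Gamma\le\frac12\log_32$.
\end{cor}

This paper does not prove Lagarias's conjecture on $\sE(\ZZ_3)$. By Theorem \ref{th2}, the bounds in Corollary \ref{cor15} are the best that the relaxation to general multipliers can give.

\subsection{Extensions of results}\label{sec15}

The numbers $\beta_k$ do not depend on the base. For an integer $b\ge3$ let $\ZZ_b$ be the ring of $b$-adic integers with its usual metric, and let $\Sigma_b$ be the set of its elements with all digits in $\{0,1\}$.

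\begin{thm}\label{th4} {\rm (Arbitrary bases)}
Let $b\ge3$, and let $1=M_1<\cdots<M_k$ be integers not divisible by $b$. Then
\[
\dim_H(\{x\in\ZZ_b: M_ix\in\Sigma_b\text{ for }1\le i\le k\})\le\log_b\beta_k,
\]
with equality for the multipliers $1,\,b+1,\,b^3+1,\ldots,b^{2k-3}+1$. The set of $x\in\Sigma_b$ such that $Mx\in\Sigma_b$ for infinitely many positive integers $M$ not divisible by $b$ has Hausdorff dimension $\frac12\log_b2$.
\end{thm}

\subsection{Overview}

Section \ref{sec2} shows that the multipliers form a binary tree, and that each vertex of the tree constrains the digits. Section \ref{sec3} averages these constraints to obtain entropy inequalities. Section \ref{sec4} solves the resulting optimization problem. Section \ref{sec5} treats the extremal family. Section \ref{sec6} gives the applications to exceptional sets and proves Theorem \ref{th4}.

\subsection{Notation}

For $x\in\ZZ_3$ we write $x=\sum_{n\ge0}d_n(x)3^n$ with $d_n(x)\in\{0,1,2\}$. The metric is $3^{-v(x-x')}$, and $\dimB$ is upper box dimension. Logarithms without a subscript are natural, and $H(y):=-y\log y-(1-y)\log(1-y)$. Statements in \cite{AL14} and \cite{ABL17} are cited by their numbers in the arXiv versions dated August 2013 and December 2015.

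\section{Structure of the Set of Multipliers}\label{sec2}

For a finite set $\sM$ of units, write $\sC(\sM)$ for the intersection \eqref{eq11}. If $M\in\sM$ then $\sC(M^{-1}\sM)=M\,\sC(\sM)$, and multiplication by $M$ is an isometry. So in bounding dimensions we may assume that $1\in\sM$ and $\sC(\sM)\ne\{0\}$. We call such a set $\sM$ {\em normalized}. In Sections \ref{sec2} and \ref{sec3} we fix a normalized $\sM$ and put $\sC:=\sC(\sM)\subset\Sigma_3$.

\subsection{Splittings}

\begin{lem}\label{le21}
(1) Every $M\in\sM$ satisfies $M\equiv1\pmod3$.

(2) Let $S\subset\sM$ have at least two elements. Then there are an integer $a\ge1$ and a partition $S=L\cup R$ into nonempty sets such that $v(M-M')=a$ when $M,M'$ lie in different parts, and $v(M-M')>a$ when they lie in the same part.
\end{lem}

\begin{proof}
Choose a nonzero $x\in\sC$. Its first nonzero digit is $1$, so $x=3^mu$ with $u\equiv1\pmod3$.

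(1) The first nonzero digit of $Mx$ is the residue of $M$ modulo $3$, and this digit must be $1$.

(2) Let $a$ be the least value of $v(M-M')$ for $M,M'\in S$. By (1) we have $a\ge1$. The numbers $Mx$ with $M\in S$ all agree modulo $3^{m+a}$. Two of them have the same digit in position $m+a$ exactly when their multipliers agree modulo $3^{a+1}$. This digit is $0$ or $1$, so $S$ meets exactly two classes modulo $3^{a+1}$. These classes give $L$ and $R$.
\end{proof}

\begin{defn}
We label the parts so that $|L|\ge|R|$. We call $(L,R)$ the {\em splitting} of $S$, and $a$ its {\em level}. We call $S$ a {\em core} if $|R|\ge2$.
\end{defn}

Repeated splitting arranges $\sM$ as the set of leaves of a binary tree. For the multipliers in Theorem \ref{th1}(2), each splitting removes a single leaf.

\subsection{Constraints on digits}

For $M,M'\in\sM$ and $x\in\sC$ put
\[
\Delta_n^{M,M'}(x):=d_n(Mx)-d_n(M'x)\in\{-1,0,1\}.
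\]
Working with these differences removes all carries from the problem.

\begin{lem}\label{le23}
Let $M\ne M'$ lie in $\sM$, let $x\ne x'$ lie in $\sC$, and put $n_0:=v(M-M')+v(x-x')$. Then $\Delta_n^{M,M'}(x)$ and $\Delta_n^{M,M'}(x')$ are equal for $n<n_0$ and unequal for $n=n_0$.
\end{lem}

\begin{proof}
We have
\[
(M-M')(x-x')=\sum_{n\ge0}\big(\Delta_n^{M,M'}(x)-\Delta_n^{M,M'}(x')\big)3^n .
\]
The coefficients lie in $\{0,\pm1,\pm2\}$, so no nonzero coefficient is divisible by $3$. The index of the first nonzero coefficient is therefore the valuation $n_0$ of the left side.
\end{proof}

For nonempty $S\subset\sM$ and $x\in\sC$, define
\[
F_n(S,x):=\begin{cases}0&\text{if the digits $d_n(Mx)$, $M\in S$, are all equal,}\\ 1&\text{otherwise.}\end{cases}
\]
A {\em cylinder of depth $m$} is a nonempty intersection $B$ of $\sC$ with a residue class modulo $3^m$. We say that $B$ {\em branches} if $d_m$ takes both values $0$ and $1$ on $B$.

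\begin{lem}\label{le24}
Let $B$ be a cylinder of depth $m$.

(1) If $B$ branches, then $F_m(\sM,x)=0$ for all $x\in B$.

(2) Let $S\subset\sM$ have splitting $(L,R)$ and level $a$, and put $n=m+a$. Then:
\begin{enumerate}
\item[(a)] the functions $F_n(L,\cdot)$ and $F_n(R,\cdot)$ are constant on $B$;
\item[(b)] all $x\in B$ with $F_n(S,x)=0$ have the same digit $d_m(x)$;
\item[(c)] if $F_n(L,\cdot)=F_n(R,\cdot)=1$ on $B$, then $B$ does not branch.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M\in\sM$ with $M\ne1$. Since $v(M-1)\ge1$, Lemma \ref{le23} shows that $\Delta_m^{M,1}$ is constant on $B$. It is $\ge0$ at a point with $d_m=0$ and $\le0$ at a point with $d_m=1$. Hence it vanishes on $B$.

(2) If $M,M'$ lie in the same part, then $v(M-M')\ge a+1$, so $\Delta_n^{M,M'}$ is constant on $B$ by Lemma \ref{le23}. This proves (a).

Now fix $M\in L$ and $M'\in R$. If $x,x'\in B$ and $d_m(x)\ne d_m(x')$, then $v(x-x')=m$, and Lemma \ref{le23} gives
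\begin{equation}\label{eq21}
\Delta_n^{M,M'}(x)\ne\Delta_n^{M,M'}(x').
\end{equation}
These two numbers cannot both vanish, which proves (b).

Under the hypothesis of (c), there is $M''\in L$ for which $\Delta_n^{M,M''}$ is a nonzero constant on $B$. The sign of this constant determines $d_n(Mx)$, so $d_n(Mx)$ is constant on $B$. In the same way $d_n(M'x)$ is constant on $B$. Thus \eqref{eq21} cannot occur, and $B$ does not branch.
\end{proof}

\section{Entropy Inequalities}\label{sec3}

\subsection{The splitting inequality}

In the next result, $\eps$ is the conditional probability of the less likely next digit of a random point of $\sC$, at a random position. The number $g(S)$ is the frequency of positions at which the multipliers in $S$ produce unequal digits.

\begin{prop}\label{pr31}
There are a random variable $\eps$ with values in $[0,\frac12]$ and numbers $g(S)\in[0,1]$, defined for nonempty $S\subset\sM$ and nondecreasing in $S$, with the following properties.

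(1) $\dimB(\sC)\cdot\log3=\EE\,H(\eps)$.

(2) $\PP(\eps>0)+g(\sM)\le1$.

(3) If $S\subset\sM$ has splitting $(L,R)$, then for all $0\le t\le\frac12$,
\begin{equation}\label{eq31}
g(S)\ge(1-t)\,g(L)+t\,g(R)+\EE\min(\eps,t).
\end{equation}
\end{prop}

\begin{proof}
Let $A_N$ be the number of cylinders of depth $N$, so that $\dimB(\sC)\log3=\limsup\frac1N\log A_N$. Choose one point in each of these cylinders, and let $X$ be uniformly distributed on the chosen points. For $0\le m<N$ put
\[
\eps_m:=\min_{d\in\{0,1\}}\PP\big(d_m(X)=d\ \big|\ X\bmod3^m\big).
\]
Let $\nu_N$ be the average of the laws of $\eps_0,\ldots,\eps_{N-1}$, and let
\[
g_N(S):=\frac1N\sum_{n=0}^{N-1}\EE\,F_n(S,X).
\]
Pass to a sequence of $N$ which realizes the limsup, and along which $\nu_N$ converges weakly and every $g_N(S)$ converges. Let $\eps$ have the limiting law, and put $g(S):=\lim g_N(S)$. Since $F_n(S,x)$ is nondecreasing in $S$, so is $g(S)$.

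(1) The chain rule for entropy gives $\log A_N=\sum_{m<N}\EE\,H(\eps_m)$. Divide by $N$ and take the limit, using the continuity of $H$.

(2) If $\eps_m>0$, then the cylinder of depth $m$ containing $X$ branches, and $F_m(\sM,X)=0$ by Lemma \ref{le24}(1). Hence $\nu_N((0,\frac12])+g_N(\sM)\le1$. The set $(0,\frac12]$ is open in $[0,\frac12]$, so $\PP(\eps>0)\le\liminf\nu_N((0,\frac12])$.

(3) Let $a$ be the level of $S$, let $0\le m<N-a$, and put $n=m+a$. We claim that
\begin{equation}\label{eq32}
\EE\big(F_n(S,X)\ \big|\ X\bmod3^m\big)\ge(1-t)F_n(L,X)+tF_n(R,X)+\min(\eps_m,t).
\end{equation}
By Lemma \ref{le24}(2a), the right side depends only on $X\bmod3^m$. There are three cases.
\begin{enumerate}
\item[(i)] $F_n(L,X)=F_n(R,X)=0$. By Lemma \ref{le24}(2b), the left side is at least $\eps_m$.
\item[(ii)] Exactly one of the two is $1$. The left side is $1$. The right side is at most $\max(1-t,t)+t=1$.
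\item[(iii)] Both are $1$. The left side is $1$. By Lemma \ref{le24}(2c) we have $\eps_m=0$, so the right side is also $1$.
\end{enumerate}
This proves \eqref{eq32}. Take expectations and sum over $0\le m<N-a$. Each resulting sum differs by at most $a$ from the corresponding sum over all $N$ positions. Dividing by $N$ and taking the limit gives \eqref{eq31}.
\end{proof}

\subsection{Bounds for cores}

\begin{lem}\label{le32}
Let $S\subset\sM$.

(1) If $|S|\ge2$, then $g(S)\ge\EE\,\eps$.

(2) If $S$ is a core, then $g(S)\ge2\,\EE\,\eps$.

(3) If $S$ is a core and $|S|\ge5$, then $g(S)\ge\frac94\,\EE\,\eps$.

(4) If $S$ is a core and $|S|\ge6$, then $g(S)\ge\EE\big(1.96\min(\eps,0.4)+0.616\,\eps\big)$.
\end{lem}

\begin{proof}
Put $e:=\EE\,\eps$ and $e':=\EE\min(\eps,0.4)$, so that $e'\le e$. The cases $t=\frac12$ and $t=0.4$ of \eqref{eq31} read
\begin{align}
g(S)&\ge e+\tfrac12g(L)+\tfrac12g(R),\label{eq33}\\
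g(S)&\ge e'+0.6\,g(L)+0.4\,g(R).\label{eq34}
\end{align}
Inequality \eqref{eq33} gives (1), and then (2). It also gives $g(S)\ge\frac32e$ whenever $|S|\ge3$, since then $|L|\ge2$. A core with at least five elements has $|L|\ge3$, so it satisfies $g(S)\ge e+\frac34e+\frac12e$. This is (3).

For (4) we first note two bounds valid for arbitrary subsets. By \eqref{eq34} and (1),
\[
g(S)\ge e'+0.6\,e\qquad\text{if }|S|\ge3 .
\]
Next,
\[
g(S)\ge1.6\,e'+0.36\,e\qquad\text{if }|S|\ge4 .
\]
Indeed, if $|L|\ge3$ this follows from \eqref{eq34} and the previous bound. Otherwise $|L|=|R|=2$, and it follows from (2).

Now let $S$ be a core with $|S|\ge6$. If $|L|\ge4$, then \eqref{eq34} gives
\[
g(S)\ge e'+0.6\,(1.6\,e'+0.36\,e)+0.4\,e=1.96\,e'+0.616\,e .
\]
Otherwise $|L|=|R|=3$, and \eqref{eq33} gives $g(S)\ge e'+1.6\,e\ge1.96\,e'+0.616\,e$.
\end{proof}

\section{Upper Bounds}\label{sec4}

We now bound $\EE\,H(\eps)$ subject to the constraints of Proposition \ref{pr31}. We use Gibbs' inequality: if $p,q>0$ and $p+q\le1$, then
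\begin{equation}\label{eq41}
H(y)\le-(1-y)\log p-y\log q\qquad(0\le y\le1).
\end{equation}

\subsection{Multipliers containing a large core}

\begin{prop}\label{pr41}
If a normalized set $\sM$ contains a core with at least six elements, then $\dimB(\sC(\sM))\le\frac12\log_32$.
\end{prop}

\begin{proof}
We have $2^{-0.5}+2^{-1.788}<0.708+0.290<1$ and $2^{-0.892}+2^{-1.2}<0.539+0.436<1$. So \eqref{eq41} gives
\[
\frac{H(y)}{\log2}\le\min\big(0.5+1.288\,y,\ 0.892+0.308\,y\big)=\frac12\big(1+1.96\min(y,0.4)+0.616\,y\big).
\]
Let $S$ be the core. Since $H(0)=0$, Lemma \ref{le32}(4) and Proposition \ref{pr31}(2) yield
\[
\EE\,H(\eps)\le\frac{\log2}{2}\big(\PP(\eps>0)+g(S)\big)\le\frac{\log2}{2}.
\]
The result follows from Proposition \ref{pr31}(1).
\end{proof}

\subsection{A sequence of weights}

For the remaining sets $\sM$, the parameter $t$ in \eqref{eq31} has to be chosen optimally at each splitting. Fix $k\ge2$ and put
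\[
r:=k-1,\qquad\beta:=\beta_k,\qquad\Lambda:=\beta^2,\qquad\eta:=\Lambda-2 .
\]
By \eqref{eq13} we have $\eta=\beta^{-(2r-1)}$. Define $W_0:=1$ and $W_{j+1}:=\Lambda W_j-1$, so that
\[
W_j=\frac{1+\eta\Lambda^j}{\Lambda-1}.
\]
In particular the $W_j$ are strictly increasing, and
\begin{equation}\label{eq42}
W_1=1+\eta,\qquad W_2=1+3\eta+\eta^2,\qquad W_3=1+7\eta+5\eta^2+\eta^3 .
\end{equation}
Put $u_0:=0$, and for $j\ge1$ put
\[
w_j:=\frac{W_j}{W_{j-1}},\qquad u_j:=\log w_j,\qquad t_j:=1-\frac{u_{j-1}}{u_j}.
\]
Finally, for $j\ge0$ put
\[
\Psi_j(y):=\sum_{i=1}^ju_i\min(y,t_i).
\]

\begin{lem}\label{le42}
(1) $w_r=\beta$ and $W_r=1/(\beta-1)$.

(2) $0<u_1<u_2<\cdots$, and $1=t_1>\frac12\ge t_2\ge t_3\ge\cdots>0$.

(3) $H(y)\le\log\beta+\Psi_r(y)$ for $0\le y\le\frac12$.
\end{lem}

\begin{proof}
(1) We have $\eta\Lambda^r=\beta$ and $\eta\Lambda^{r-1}=\beta^{-1}$. Hence $W_r=(1+\beta)/(\beta^2-1)$ and $w_r=(1+\beta)/(1+\beta^{-1})$.

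(2) The recursion for $W_j$ says that
\begin{equation}\label{eq43}
w_j+\frac1{W_{j-1}}=\Lambda\qquad(j\ge1).
\end{equation}
So the $w_j$ are strictly increasing, and $w_1=1+\eta>1$. It also follows that $1/W_j=(\Lambda-w_j)/w_j$, and so $w_{j+1}=\Lambda+1-\Lambda/w_j$. That is, for $j\ge1$,
\[
u_{j+1}=\varphi(u_j),\qquad\text{where}\quad\varphi(u):=\log(\Lambda+1-\Lambda e^{-u}).
\]
The function $\varphi$ is concave on $[0,\infty)$ and $\varphi(0)=0$, so $\varphi(u)/u$ is nonincreasing. Hence the ratios $u_{j+1}/u_j$ are nonincreasing, which gives $t_2\ge t_3\ge\cdots$. By \eqref{eq42} we have $W_2\le W_1^3$. This says that $u_2\le2u_1$, that is, $t_2\le\frac12$.

(3) Let $i\in\{1,\ldots,r\}$ be the largest index with $y\le t_i$. By (1) and (2),
\[
\Psi_r(y)=y\sum_{j\le i}u_j+\sum_{i<j\le r}(u_j-u_{j-1})=y\log W_i+\log\beta-\log w_i .
\]
Therefore
\[
\log\beta+\Psi_r(y)=-(1-y)\log p-y\log q,\qquad p:=\frac{w_i}{\Lambda},\quad q:=\frac1{\Lambda W_{i-1}} .
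\]
By \eqref{eq43} we have $p+q=1$, so \eqref{eq41} applies.
\end{proof}

The next lemma handles cores with four or five elements.

\begin{lem}\label{le43}
(1) If $k\ge4$, then $u_1+u_2+u_3\le2u_3$.

(2) If $k\ge5$, then $u_1+u_2+u_3+u_4\le\frac94u_4$.
\end{lem}

\begin{proof}
(1) The claim is $W_3\le w_3^2$, that is, $W_2^2\le W_3$. By \eqref{eq42},
\[
W_3-W_2^2=\eta\,(1-6\eta-5\eta^2-\eta^3)=\eta\big((\beta^2+1)^2-\beta^6\big).
\]
The factorization $z^7-2z^5-1=(z^3-z^2-1)(z^4+z^3-z^2+1)$ shows that $\beta_4^3=\beta_4^2+1$. As $1<\beta\le\beta_4$, we get $\beta^3\le\beta^2+1$, as required.

(2) The claim is $W_4^4\le w_4^9$, or equivalently $W_3^{9/5}\le W_4$.

Suppose first that $k=5$. By Lemma \ref{le42}(1), the claim reads $\beta^9(\beta-1)^4\ge1$. We have $1.441^7\,(1.441^2-2)<0.99$, so $\beta>1.441$. The claim follows because $1.441^9\cdot0.441^4>1.01$.

Suppose now that $k\ge6$. Then $\eta<2^{-9/2}<0.045$. By \eqref{eq42}, the number $z:=W_3-1$ satisfies $z\le7.3\,\eta<0.33$. Thus
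\[
W_4=(2+\eta)(1+z)-1\ge1+2z+\eta\ge1+2.13\,z,
\]
while
\[
W_3^{9/5}\le(1+z)(1+0.8\,z)\le1+2.07\,z .\qedhere
\]
\end{proof}

\subsection{The general upper bound}

\begin{proof}[Proof of Theorem \ref{th1}(1)]
Hausdorff dimension never exceeds upper box dimension, so we bound the latter. For $k=1$ the set is isometric to $\Sigma_3$, and $\beta_1=2$. Let $k\ge2$. We may assume that $\sM=\{M_1,\ldots,M_k\}$ is normalized. Since $\beta_k>\sqrt2$, Proposition \ref{pr41} lets us also assume that every core contained in $\sM$ has four or five elements.
\medskip

\noindent{\bf Claim.} {\em If $S\subset\sM$ has $j+1\ge2$ elements, then $u_j\,g(S)\ge\EE\,\Psi_j(\eps)$.}
\medskip

We use induction on $j$. For $j=1$ we have $\Psi_1(\eps)=u_1\eps$, and the claim is Lemma \ref{le32}(1). Let $j\ge2$, and let $(L,R)$ be the splitting of $S$.

If $|R|=1$, then $|L|=j$. Apply \eqref{eq31} with $t=t_j$, which lies in $[0,\frac12]$ by Lemma \ref{le42}(2). Since $u_j(1-t_j)=u_{j-1}$, the induction hypothesis gives
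\[
u_j\,g(S)\ge u_{j-1}\,g(L)+u_j\,\EE\min(\eps,t_j)\ge\EE\,\Psi_j(\eps).
\]

If $|R|\ge2$, then $S$ is a core, so $j=3$ or $j=4$, and $k\ge j+1$. Lemma \ref{le32}(2),(3) and Lemma \ref{le43} give
\[
u_j\,g(S)\ge(u_1+\cdots+u_j)\,\EE\,\eps\ge\EE\,\Psi_j(\eps).
\]
This proves the claim.

Taking $S=\sM$ gives $\EE\,\Psi_r(\eps)\le g(\sM)\log\beta$. Apply Lemma \ref{le42}(3) on the event $\eps>0$, and recall that $H(0)=0$. With Proposition \ref{pr31}(1),(2) we obtain
\begin{align*}
\dimB(\sC(\sM))\log3=\EE\,H(\eps)&\le\PP(\eps>0)\log\beta+\EE\,\Psi_r(\eps)\\
&\le\big(\PP(\eps>0)+g(\sM)\big)\log\beta\le\log\beta .\qedhere
\end{align*}
\end{proof}

\section{The Extremal Family}\label{sec5}

We use an observation from \cite{AL14}. If $x\in\Sigma_3$ has no two digits $1$ at distance $c$, then the sum $x+3^cx$ involves no carries, and so $N_cx\in\Sigma_3$.

\begin{proof}[Proof of Theorem \ref{th1}(2)]
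Put $\beta:=\beta_k$, and let $G$ consist of all even integers $\ge2$ and all odd integers $\ge2k-1$. By \eqref{eq13},
\[
\sum_{\ell\in G}\beta^{-\ell}=\frac{\beta^{-2}+\beta^{-(2k-1)}}{1-\beta^{-2}}=1 .
\]
Let $\ell_1,\ell_2,\ldots$ be independent random elements of $G$, each equal to $\ell$ with probability $\beta^{-\ell}$. Let $\mu$ be the law of
\[
X:=1+\sum_{j\ge1}3^{\ell_1+\cdots+\ell_j}.
\]
If two digits $1$ of $X$ are at odd distance, then some gap $\ell_j$ between them is odd, and the distance is at least $2k-1$. Hence $X\in\sC(1,N_1,N_3,\ldots,N_{2k-3})$.

Consider a residue class modulo $3^n$, $n\ge1$, of positive $\mu$-measure. Let $p<n$ be the position of its last digit $1$. The measure of the class is
\[
\beta^{-p}\,\PP(\ell_1\ge n-p)\le\frac{\beta}{\beta-1}\,\beta^{-n}.
\]
By the mass distribution principle, the Hausdorff dimension is at least $\log_3\beta$. Part (1) gives equality.
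\end{proof}

\begin{rem}
The extremal multipliers need not be of this form. The set $\{1,4,10,13\}$ is a core, and $\sC(1,4,10,13)$ contains every $x\in\Sigma_3$ whose digits $1$ are at least three places apart. These points form a set of dimension $\log_3\beta_4$, because $\beta_4^3=\beta_4^2+1$. This explains why Lemma \ref{le43}(1) is an equality for $k=4$.
\end{rem}

\begin{rem}
Let $D$ be a set of $r$ positive integers. Applying Theorem \ref{th1} to the multipliers $1$ and $N_c$, $c\in D$, shows that at most $\beta_{r+1}^{\,n+o(n)}$ subsets of $\{1,\ldots,n\}$ have no difference in $D$. This growth rate is attained when $D$ consists of the first $r$ odd numbers.
\end{rem}

\section{Applications}\label{sec6}

\subsection{Hausdorff dimension of the generalized exceptional set}

\begin{proof}[Proof of Theorem \ref{th2}]
(1) The set $\sE_\star^{(k)}(\ZZ_3)$ is the countable union of the sets $\sC(1,M_2,\ldots,M_k)$, over integers $1<M_2<\cdots<M_k$ prime to $3$. By Theorem \ref{th1}, its Hausdorff and packing dimensions both equal $\log_3\beta_k$.

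(2) Since $\beta_k\to\sqrt2$, we get $\Gamma_\star=\frac12\log_32$. This bounds both dimensions of $\sE_\star(\ZZ_3)$ from above, because $\sE_\star(\ZZ_3)\subset\sE_\star^{(k)}(\ZZ_3)$ for all $k$.

For the lower bound we recall Bolshakov's example \cite[Theorem 5.1]{AL14}. The points of $\Sigma_3$ whose digits vanish in all odd positions form a set of dimension $\frac12\log_32$. Each such point $x$ has $N_cx\in\Sigma_3$ for every odd $c$.
\end{proof}

\subsection{Hausdorff measures of the generalized exceptional set}

We modify Bolshakov's example by allowing rare digits $1$ in odd positions. Each of these forces some even digits to vanish, but the freedom in placing it outweighs the loss.

\begin{prop}\label{pr61}
Let $\omega(n)\ge0$ satisfy $\omega(n)=o(n)$. Then there is a probability measure $\mu$, supported on a compact subset of $\sE_\star(\ZZ_3)$, such that for all large $n$ every residue class modulo $3^n$ has measure at most $2^{-n/2-\omega(n)}$.
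\end{prop}

\begin{proof}
Put $\delta_j:=2^{-14j-15}$. Choose odd positive integers $c_1<c_2<\cdots$ growing so fast that, for all $j\ge1$,
\begin{equation}\label{eq61}
\omega(n)\le\delta_jn\ \text{ for all }n>c_j,\qquad\text{and}\qquad\delta_jc_{j+1}\ge16\,c_j .
\end{equation}
Starting from the left end of $[2c_j,c_{j+1})$, lay down as many consecutive intervals of length $1/\delta_j$ as will fit. Call these the {\em windows of stage $j$}. Each contains $2^{14(j+1)}$ odd positions. In each window {\em mark} one odd position, uniformly and independently at random. Call an even position $p\ge0$ {\em blocked} if $|p-m|=c_i$ for some marked position $m$ and some $i\ge1$.

Define $X\in\Sigma_3$ as follows. Its digit is $1$ at the marked positions, and $0$ at the other odd positions and at the blocked positions. The remaining even digits are independent and uniform on $\{0,1\}$. Let $\mu$ be the law of $X$. No two digits $1$ of $X$ are at distance $c_i$, so $\mu$ is supported on the compact set $\bigcap_i\sC(1,N_{c_i})\subset\sE_\star(\ZZ_3)$.

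Let $c_j<n\le c_{j+1}$ with $j\ge2$, and put $Q:=\delta_{j-1}c_j+\delta_jn$. By \eqref{eq61} we have $Q\ge16\,c_{j-1}$.

We first count the blocked positions below $n$. Suppose that $p<n$ and $|p-m|=c_i$ with $m$ marked. If $i>j$, then $c_i\ge n$, so $m=p+c_i\in[c_i,2c_i)$. This interval meets no window, so in fact $i\le j$ and $m<2n$. The marked positions below $2n$ belong to stages at most $j$. Their number is at most
\[
c_{j-1}+\delta_{j-1}c_j+(2\delta_jn+1)\le3Q,
\]
where the three terms account for stages below $j-1$, stage $j-1$, and stage $j$. Thus at most $6jQ$ positions below $n$ are blocked.

Next, the number of windows of stages $j-1$ and $j$ contained in $[0,n)$ is at least
\[
\delta_{j-1}(c_j-2c_{j-1})+\delta_j(n-2c_j)-2\ \ge\ Q-4c_{j-1}-2^{-13}\delta_{j-1}c_j\ \ge\ Q/2 .
\]
Each of these windows has at least $2^{14j}$ odd positions. Prescribing $X\bmod3^n$ prescribes the marks in them, an event of probability at most $2^{-7jQ}$. Given all the marks, the even digits below $n$ take prescribed values with probability at most $2^{-n/2+6jQ}$. So every residue class modulo $3^n$ has measure at most $2^{-n/2-jQ}$. Finally $jQ\ge\delta_jn\ge\omega(n)$.
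\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(1) Choose $\gamma$ and $k$ with $\log_3\beta_k<\gamma<\alpha(f)$. There are arbitrarily small $\rho$ with $f(\rho)\le\rho^\gamma$. By Theorem \ref{th1}(1), each set $\sC(1,M_2,\ldots,M_k)$ is covered by $o(\rho^{-\gamma})$ sets of diameter at most $\rho$, as $\rho\to0$. It is therefore $\sH^f$-null. Countably many such sets cover $\sE_\star(\ZZ_3)$.

(2) The hypothesis gives $f(3^{-n})\ge2^{-n/2-o(n)}$. So we may choose $\omega(n)\ge0$ with $\omega(n)=o(n)$ and $2^{-n/2-\omega(n)}=o(f(3^{-n}))$. Let $\mu$ be the measure of Proposition \ref{pr61}. It has no atoms, and a set of diameter $3^{-n}$ lies in one residue class modulo $3^n$. Hence, for each $\delta>0$, every set $U$ of small enough diameter has outer measure $\mu(U)\le\delta f(\operatorname{diam}U)$. It follows that every set of finite $\sH^f$-measure is $\mu$-null. Countably many such sets cannot cover $\sE_\star(\ZZ_3)$, which carries $\mu$.
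\end{proof}

\subsection{Arbitrary bases}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $v(x)$ now be the exponent of the largest power of $b$ dividing $x$. The upper bound uses the arithmetic of the base only in Lemmas \ref{le21} and \ref{le23}, so we check these.

We may assume that the intersection contains some $x\ne0$. Then $x=b^mu$ with $u\equiv1\pmod b$, and $u$ is a unit of $\ZZ_b$. Since $b\nmid M_i$, the first nonzero digit of $M_ix$ is the residue of $M_i$ modulo $b$. The proof of Lemma \ref{le21} now applies unchanged.

For $i\ne j$, the nonzero element $(M_i-M_j)x$ has an expansion in powers of $b$ with coefficients in $\{0,\pm1\}$. It is thus a power of $b$ times a unit, and the same is true of $M_i-M_j$. Hence $v((M_i-M_j)z)=v(M_i-M_j)+v(z)$ for all $z\in\ZZ_b$. Also $b$ divides neither $1$ nor $2$. These are the two facts used in the proof of Lemma \ref{le23}.

The rest of Sections \ref{sec2}--\ref{sec5}, and the proof of Theorem \ref{th2}, then apply with $b$ in place of $3$.
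\end{proof}

\end{document}
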